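# A short proof that explicit resolutions of unbounded complexes can fail, and that Roos' axiom rescues them

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbera, Pitsch, Saorín and Virili showed that four explicit constructions of DG-injective resolutions fail on a single complex, and that Roos' axiom (Ab4\*)-$k$ is a remedy. We give an elementary proof of both halves, including the relative version. The four constructions agree up to homotopy, and it suffices to test them on complexes with zero differential. The counterexample is then a few lines of linear algebra.

## 1. Statements and earlier work

Let $\mathcal A$ be a complete abelian category and $\mathcal I$ an *injective class*. This means that $\mathcal I$ is closed under products and summands, and that every object $A$ has a *preenvelope*: a map $A\to J$, with $J\in\mathcal I$, through which all maps from $A$ to objects of $\mathcal I$ factor. In the *absolute case*, $\mathcal A$ has enough injectives and $\mathcal I$ is the class of injectives.

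We write $\operatorname{Hom}$ for the total Hom complex and regard objects as complexes in degree $0$. The cone of $u:X\to X'$ has terms $X^{i+1}\oplus X'^i$ and differential $(x,x')\mapsto(-dx,\,ux+dx')$. Such formulas abbreviate matrices of morphisms.

- A complex $W$ is *$\mathcal I$-exact in degree $i$* if $H^{-i}\operatorname{Hom}(W,J)=0$ for all $J\in\mathcal I$. It is *$\mathcal I$-exact* if this holds in every degree.
- An *$\mathcal I$-equivalence* is a chain map with $\mathcal I$-exact cone.
- A complex $E$ is *DG-$\mathcal I$-injective* if its terms lie in $\mathcal I$ and $\operatorname{Hom}(W,E)$ is exact for every $\mathcal I$-exact $W$.
- An *$\mathcal I$-resolution* of an object $A$ is a complex $I$ in degrees $\ge0$, with terms in $\mathcal I$, together with an $\mathcal I$-equivalence $A\to I$.
- $\mathcal A$ satisfies (Ab4\*)-$\mathcal I$-$k$ if every product of $\mathcal I$-resolutions is $\mathcal I$-exact in degrees $>k$.

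In the absolute case these are exactness, quasi-isomorphisms, DG-injective complexes, injective resolutions, and Roos' axiom (Ab4\*)-$k$ [Ro].

The constructions of Spaltenstein [Sp], Cartan–Eilenberg, Saneblidze [Sa] and Ding–Yang [YD] are recalled in §3. Each produces, after some choices, a chain map $X\to E$. The middle two are considered only in the absolute case.

**Theorem A.** *There is a locally finite Grothendieck category with a complex $X=(\cdots\xrightarrow{0}A\xrightarrow{0}A\xrightarrow{0}\cdots)$ for which none of the four constructions gives a quasi-isomorphism, whatever choices are made.*

**Theorem B.** *Suppose that $\mathcal A$ satisfies* (Ab4\*)-$\mathcal I$-$k$ *for some $k\ge0$. Every complex $X$ has a Spaltenstein tower, and each of the four constructions gives an $\mathcal I$-equivalence from $X$ to a DG-$\mathcal I$-injective complex.*

### Previous results

Theorem A, for particular choices and in a different Grothendieck category, is the title result of [HPSV, §§3–6]. That proof imports from [CNPS, §8] a local cohomology computation over Nagata's noetherian ring of infinite Krull dimension. It then follows the Ding–Yang iteration step by step.

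The most elementary earlier example I know of the underlying failure of products is Neeman's [N]. It uses modules over an infinite tensor power of an algebra. Its injective resolution is obtained from a minimal free resolution, duality, a lemma on tensor products of injective hulls, and a colimit.

For Spaltenstein's construction, Theorem B is due to Hogadi–Xu [HX, Theorem 1.3] in the absolute case and to Chachólski–Neeman–Pitsch–Scherer [CNPS, Theorem 6.4] in general. The former use a spectral sequence and homotopy limits; the latter work with a model category of towers. A direct absolute proof, by the Milnor sequence and cohomological estimates, is [HPSV, Theorem 2.10]. The Cartan–Eilenberg case is [HPSV, Theorem 4.3]; see also [Mo]. For Ding–Yang, [HPSV, §6.2] assumes that products are exact.

### What is new

1. **A simpler example.** Its injective resolution is a one-line formula, checked by hand. The finiteness condition on modules and the diagonal cycle are Neeman's ideas. The simplification comes from killing all products of the variables.
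2. **One comparison lemma for all four constructions.** It replaces the Ding–Yang computation and serves both theorems. Its "continuous maps" are the usual morphisms of pro-objects.
3. **A proof of Theorem B by two mapping cones.** It needs no Milnor sequence, spectral sequence or model category, and it treats the relative case at no extra cost. That every complex is built from three complexes with zero differential is known [CNS]; we reprove it by one change of coordinates.

The statements also improve on [HPSV]. The failure holds for all choices, and Roos' axiom rescues the Saneblidze and Ding–Yang constructions too.

Sections 2–5 use only elementary homological algebra. Section 6, which is not needed for the theorems, recovers the original example of [HPSV] and their model structure.

## 2. The example

Let $K$ be a field and
$$\Lambda=K[x_1,x_2,\dots]/(x_ix_j: i,j\ge1).$$
Let $\mathcal G$ be the category of $\Lambda$-modules in which each element is killed by all but finitely many $x_i$. It is closed under submodules, quotients and direct sums, and it is generated by the finite-dimensional modules $\Lambda/(x_i:i>n)$. So it is a locally finite Grothendieck category. A product in $\mathcal G$ consists of those elements of the cartesian product that are killed by all but finitely many $x_i$.

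Let $V_n$ be the vector space with basis the words of length $n$ in the letters $1,2,3,\dots$. Thus $V_0=K$. Let $\partial_i:V_{n+1}\to V_n$ delete a final letter $i$ and kill the words not ending in $i$. For $n\ge 0$ put
$$I^n=V_n\oplus V_{n+1},\qquad x_i(v,w)=(\partial_iw,0),\qquad d(v,w)=(w,0).$$
Then $I^n\in\mathcal G$, the map $d$ is $\Lambda$-linear because $dx_i=0=x_id$, and
$$0\to K\to I^0\to I^1\to\cdots$$
is visibly exact. Here every $x_i$ acts on $K$ by zero.

Each $I^n$ is injective in $\mathcal G$. Indeed, for $M\in\mathcal G$, a $K$-linear map $(\varphi,\psi):M\to I^n$ is $\Lambda$-linear exactly when $\partial_i\psi=\varphi x_i$ and $\psi x_i=0$ for all $i$. The first condition says that
$$\psi(m)=\sum_i\varphi(x_im)\cdot i,$$
where "$\cdot\, i$" appends the letter $i$; the sum is finite. The second condition then follows from $x_ix_j=0$. So $\operatorname{Hom}_{\mathcal G}(-,I^n)\cong\operatorname{Hom}_K(-,V_n)$, which is exact.

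**Proposition 1.** *Let $X$ have $K$ in every degree and zero differential. The natural map $\lambda:X\to P=\prod_{n\in\mathbb Z}I[n]$, with the product taken in $\mathcal G$, is not a quasi-isomorphism.*

*Proof.* For $n\ge1$, let $w_n$ be the word $nn\cdots n$ of length $n$, and let $z_n=(w_n,0)\in I^n$. Put $z_0=0$. The family $z=(z_n)_{n\ge0}$ is killed by $d$ and by every $x_i$, so it is a cycle in $P^0$.

Suppose that $z=\lambda(a)+dy$, where $y=(y_n)_{n\ge1}\in P^{-1}$ and $y_n\in I^{n-1}$. Since $\lambda(a)$ lies in the factor $n=0$, the second coordinate of $y_n$ is $\pm w_n$. Hence $x_ny_n\neq0$ for every $n\ge1$. So no $x_n$ kills $y$, contradicting $y\in P^{-1}$. ∎

## 3. The four constructions have a common form

We return to general $\mathcal A$ and $\mathcal I$. A *tower* is a sequence $E_0\leftarrow E_1\leftarrow\cdots$ of bounded below complexes with terms in $\mathcal I$, whose maps are degreewise split epimorphisms.

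**Definition.** A *pro-resolution* of $X$ is a tower $(E_n)$ with a chain map $\lambda=(\lambda_n):X\to E=\varprojlim E_n$ such that
$$\varinjlim_n\operatorname{Hom}(E_n,J)\longrightarrow\operatorname{Hom}(X,J)$$
is a quasi-isomorphism for every $J\in\mathcal I$. Equivalently, each $\varinjlim_n\operatorname{Hom}(\operatorname{cone}\lambda_n,J)$ is exact.

We check that each construction yields a pro-resolution. Write $C^n=\operatorname{coker}d_X^{n-1}$ and $\tau_nX=(0\to C^{-n}\to X^{-n+1}\to\cdots)$.

**Spaltenstein.** A *Spaltenstein tower* is a tower with compatible $\mathcal I$-equivalences $\tau_nX\to E_n$, and the construction takes its limit. This is a pro-resolution because $\operatorname{Hom}(X,J)$ is the union of its subcomplexes $\operatorname{Hom}(\tau_nX,J)$.

**Cartan–Eilenberg.** Here $E$ is the product totalization of a double complex under $X$. Its columns are injective resolutions of the $X^n$, and their horizontal boundaries, cycles and cohomology are injective resolutions of those of $X$.

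Apply $\tau_n$ to the rows. The horizontal boundaries are injective, hence summands, so the new columns are injective resolutions of the terms of $\tau_nX$. The new double complex lies in a quadrant, so its totalization resolves $\tau_nX$. These totalizations form a Spaltenstein tower with limit $E$.

**Saneblidze.** Here $E$ is the product totalization of a multicomplex. Its $n$-th column is an injective resolution $I_n$ of $H^nX$, and its other differentials strictly lower the column index. The component $X^n\to I_n^0$ of $\lambda$ extends $Z^nX\to H^nX\to I^0_n$.

Let $T_n$ be the quotient of $E$ formed by the columns $\ge n$. It vanishes in degrees $<n$. The exact sequence $0\to I_n[-n]\to T_n\to T_{n+1}\to0$ gives $H^nX\cong H^nT_n$, induced by $\lambda$, and $H^iT_n\cong H^iT_{n+1}$ for $i>n$. So $(T_{-n})_{n\ge0}$ is a Spaltenstein tower with limit $E$.

**Ding–Yang.** Given $\lambda:X\to E$, put $Y=\operatorname{cone}(\lambda)[-1]$, so that $Y^i=X^i\oplus E^{i-1}$. To *kill in degree $i$*, choose a preenvelope $\operatorname{coker}d_Y^{i-1}\to J$ and add $J$ as a summand to $Y^{i+1}$. Use $Y^i\to J$ as the new component of $d^i$, and let $d^{i+1}$ vanish on $J$.

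The new complex is $\mathcal I$-exact in degree $i$, by the definition of a preenvelope. It equals $\operatorname{cone}(\lambda')[-1]$ for a lift $\lambda':X\to E'$ of $\lambda$, where $E'$ is $E$ with $J$ added in degree $i$.

The construction starts from $X\to0$ and kills in degrees $i_0,i_1,\dots$, where every integer occurs infinitely often. It takes the limit of the resulting maps $\lambda_n:X\to E_n$. In any fixed degree, the cohomology of $\operatorname{Hom}(\operatorname{cone}\lambda_n,J)$ vanishes for infinitely many $n$, hence in the colimit. So this is a pro-resolution.

**Spaltenstein towers exist.** Put $E_{-1}=0$. Given $\tau_{n-1}X\to E_{n-1}$, start from the composite $\tau_nX\to E_{n-1}$ and kill successively in degrees $-n,-n+1,\dots$. Each term changes at most once, and later steps preserve the exactness obtained earlier. The result is an $\mathcal I$-equivalence $\tau_nX\to E_n$, with $E_n$ in degrees $\ge -n$, and a compatible degreewise split epimorphism $E_n\to E_{n-1}$.

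**Zero differential.** If $d_X=0$, choose $\mathcal I$-resolutions $X^n\to I_n$. The degreewise finite products $\prod_{n\ge-m}I_n[-n]$ form a Spaltenstein tower. Therefore
$$X\longrightarrow\prod_{n\in\mathbb Z}I_n[-n]\tag{1}$$
is a pro-resolution.

## 4. Comparison, and the proof of Theorem A

From now on we take the stages $E_n$ of every pro-resolution to be *bounded*. To arrange this, divide $E_n$ by its subcomplex of terms of degree $>n$. In each degree only finitely many stages change, so neither $\varprojlim E_n$ nor $\varinjlim\operatorname{Hom}(E_n,J)$ changes.

The first lemma is the classical Mittag-Leffler argument, used only for abelian groups.

**Lemma 2.** *Let $(F_n)$ be a tower of bounded complexes. Let $(W_m)$ be an inverse sequence of complexes such that $\varinjlim_m\operatorname{Hom}(W_m,J)$ is exact for all $J\in\mathcal I$. Then $\varprojlim_n\varinjlim_m\operatorname{Hom}(W_m,F_n)$ is exact.*

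*Proof.* The functor $\varinjlim_m\operatorname{Hom}(W_m,-)$ takes degreewise split short exact sequences to short exact sequences. Hence $M_n=\varinjlim_m\operatorname{Hom}(W_m,F_n)$ is exact, by induction on the length of $F_n$, and the maps $t:M_{n+1}\to M_n$ are surjective. They are also surjective on cycles, since cycles are boundaries.

Let $(z_n)$ be compatible cycles, and suppose that $y_n$ with $dy_n=z_n$ has been chosen. Pick $y$ with $dy=z_{n+1}$, lift the cycle $y_n-ty$ to a cycle $c$, and put $y_{n+1}=y+c$. This constructs a compatible family $(y_n)$ with boundary $(z_n)$. ∎

Let $\lambda:X\to E$ and $\mu:X'\to F$ be pro-resolutions. Call a graded map $E\to F$ *continuous* if each composite $E\to F_n$ factors through some $E_m$. Identities and composites of continuous maps are continuous. The projections $E\to E_m$ are degreewise split epimorphisms, so the continuous maps form the subcomplex
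$$\operatorname{Hom}_c(E,F)=\varprojlim_n\varinjlim_m\operatorname{Hom}(E_m,F_n)\subseteq\operatorname{Hom}(E,F).$$

**Lemma 3 (comparison).**

1. *$F$ is DG-$\mathcal I$-injective.*
2. *For every chain map $u:X\to X'$ there is a continuous chain map $f:E\to F$ with $f\lambda\simeq\mu u$. It is unique up to homotopy.*
3. *If $u$ is the identity, then $f$ is a homotopy equivalence.*

*Proof.* For part 1, apply Lemma 2 to a constant sequence $W_m=W$.

For part 2, take $W_m=\operatorname{cone}\lambda_m$. The exact complex in Lemma 2 is then, up to a shift, the cone of
$$\lambda^*:\operatorname{Hom}_c(E,F)\to\operatorname{Hom}(X,F).$$
So $\lambda^*$ is bijective on $H^0$.

For part 3, use part 2 to find a continuous $g:F\to E$ with $g\mu\simeq\lambda$. Uniqueness gives $gf\simeq1$ and $fg\simeq1$. ∎

**Proof of Theorem A.** The map in Proposition 1 is a pro-resolution, being of the form (1), and it is not a quasi-isomorphism. By Lemma 3, no pro-resolution of $X$ is a quasi-isomorphism. By §3, all four constructions fail. ∎

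## 5. Proof of Theorem B

Call a complex *good* if one of its pro-resolutions is an $\mathcal I$-equivalence. By Lemma 3, all its pro-resolutions are then $\mathcal I$-equivalences, with DG-$\mathcal I$-injective targets. In view of §3, it remains to show that every complex is good.

**Step 1. Complexes with zero differential are good.** The cone of (1) is $\prod_nW_n$, where $W_n$ is the $\mathcal I$-exact complex $0\to X^n\to I_n^0\to I_n^1\to\cdots$, with $I_n^0$ in degree $n$.

Fix a degree $i$ and put $j=i-k-1$. The product over $n>j$ is degreewise finite, hence $\mathcal I$-exact. For $n\le j$, the tail $W_n^j\to W_n^{j+1}\to\cdots$ is an $\mathcal I$-resolution of $\operatorname{coker}(W_n^{j-2}\to W_n^{j-1})$, placed so as to start in degree $j$. By the axiom, the product over $n\le j$ is $\mathcal I$-exact in degree $j+k+1=i$.

**Step 2. Good complexes are closed under shifts, homotopy equivalences and cones.** Only cones need an argument. Let $u:X\to X'$ be a map of good complexes. Take $\lambda,\mu,f$ as in Lemma 3, and write $\mu u-f\lambda=dh+hd$.

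After passing to a subsequence of $(E_n)$, the continuous map $f$ is the limit of compatible chain maps $f_n:E_n\to F_n$. Their cones form a tower with limit $\operatorname{cone}f$. Consider the chain map
$$\nu:\operatorname{cone}u\to\operatorname{cone}f,\qquad(x,x')\mapsto(\lambda x,\,hx+\mu x').$$
It maps the degreewise split sequence $0\to X'\to\operatorname{cone}u\to X[1]\to0$ to the sequences
$$0\to F_n\to\operatorname{cone}f_n\to E_n[1]\to0$$
and to their limit. Apply $\operatorname{Hom}(-,J)$ and the five lemma. Using the colimit over $n$ shows that $\nu$ is a pro-resolution. Using the limit sequence shows that $\nu$ is an $\mathcal I$-equivalence.

**Step 3. Every complex $X$ is good.** Factor its differential as
$$X^n\xrightarrow{\ p\ }C^n\xrightarrow{\ q\ }X^{n+1},$$
so that $qp=d$ and $pq=0$. Give $C=(C^n)$ the zero differential, and let $X^\natural$ be $X$ with its differential replaced by zero. Then $p$ is a chain map both $X\to C$ and $X^\natural\to C$.

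The two cones have the same terms. Their differentials are $(x,c)\mapsto(-qpx,\,px)$ and $(x,c)\mapsto(0,\,px)$. Hence $(x,c)\mapsto(x+qc,\,c)$ is an isomorphism of complexes
$$\operatorname{cone}(X\to C)\;\cong\;\operatorname{cone}(X^\natural\to C).$$
The right side is good by Steps 1 and 2. Finally, $X[1]$ is homotopy equivalent to the cone of $C\to\operatorname{cone}(X\to C)$. So $X$ is good. ∎

The axiom was used only in Step 1. Thus, for arbitrary $\mathcal A$ and $\mathcal I$, any one of the constructions works for all complexes if and only if all the maps (1) are $\mathcal I$-equivalences.

## 6. Two complements

### The original poisonous complex

Nagata's ring $R$ is commutative noetherian, with maximal ideals $\mathfrak m_1,\mathfrak m_2,\dots$, where $\mathfrak m_n$ is generated by a regular sequence of length $n+1$. Let $\mathcal T$ be the class of modules whose cyclic submodules have finite length, and let $t$ be the associated torsion functor. Let $Q:\operatorname{Mod}R\to\operatorname{Mod}R/\mathcal T$ be the exact quotient functor, and $S$ its right adjoint, so that $QS\cong1$.

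**Proposition 4.** *The conclusion of Theorem A also holds for the complex of* [HPSV]*, which has $QR$ in every degree and zero differential.*

*Proof.* By Lemma 3 it suffices to show that (1) fails. We use a short form of the computation in [CNPS, §8].

Let $R\to I$ be the minimal injective resolution and put $F=I/tI$. Injective $R$-modules are sums of hulls $E(R/\mathfrak p)$ [Ma], so the terms of $F$ are torsion-free injectives. For such modules $M$, the object $QM$ is injective and $SQM=M$ [Ga]. Thus $QF=QI$ is an injective resolution of $QR$.

Since $S$ preserves products, the target of (1) is $Q(\prod_nF[n])$. The cokernel of (1) on $H^0$ is therefore $QN$, where
$$N=\prod_{n\ge1}H^nF\cong\prod_{n\ge1}H^{n+1}(tI).$$

By minimality, $\operatorname{Hom}(R/\mathfrak m_n,I)$ has zero differential. By the Koszul complex, its cohomology $\operatorname{Ext}^j(R/\mathfrak m_n,R)$ is nonzero exactly for $j=n+1$. So $tI^{n+1}$ contains a cycle $s_n$ with annihilator $\mathfrak m_n$. On the other hand, $tI^n$ contains no copy of $R/\mathfrak m_n$, so its localization at $\mathfrak m_n$ is zero. Hence $s_n$ is not a boundary in $tI$.

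The annihilator of $([s_n])_n\in N$ thus lies in infinitely many maximal ideals. So $N\notin\mathcal T$, and $QN\ne0$. ∎

### The model structure

Call a chain map $U\to V$ a *cofibration* if $\operatorname{Hom}(V,J)\to\operatorname{Hom}(U,J)$ is surjective for all $J\in\mathcal I$. Call $E$ *fibrant* if chain maps to $E$ extend along all cofibrations that are $\mathcal I$-equivalences.

A DG-$\mathcal I$-injective complex $E$ is fibrant. Indeed, for such a map $U\to V$, the map $\operatorname{Hom}(V,E)\to\operatorname{Hom}(U,E)$ is a surjective quasi-isomorphism, hence surjective on cycles.

The dual of [CH, Theorem 2.2] states the following. If $\mathcal A$ is bicomplete and every complex has an $\mathcal I$-equivalence to a fibrant complex, then these cofibrations and the $\mathcal I$-equivalences determine a model structure on complexes. By Theorem B, this applies under (Ab4\*)-$\mathcal I$-$k$. We recover [HPSV, Corollary 7.16], by the same deduction as there.
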